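\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ty}[1]{\mbox{\rm #1}}
\newcommand{\Sat}{\mathrm{Sat}}

\title{Exactly Which Patterns of Resistance to\\ Electoral Control Can Occur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In electoral control, the organizer of an election adds, deletes, or
partitions candidates or voters in order to make a given candidate win or
lose. An election system is commonly summarized by a score card that says, for
each of the twenty-two standard control types, whether the organizer's problem
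is in $\p$ or is $\np$-hard. It is known exactly which types always coincide
as sets. Which entries of a score card can force other entries has remained
undetermined.

We settle this in both standard winner models. We give a short list of laws
that every election system obeys. Two of them are new reductions between types
that differ as sets. We then show that every score card obeying the laws
belongs to some election system whose winners are computable in polynomial
time. So if $\p\neq\np$, exactly $638{,}976$ score cards occur in the
unique-winner model and exactly $208{,}896$ occur in the nonunique-winner model.
\end{abstract}

\section{Introduction}\label{s:intro}

Groups of people, and groups of software agents, make joint decisions by
voting. Whoever runs the vote, the \emph{chair}, often has some say over who
stands, who votes, and how the contest is split into rounds. Bartholdi, Tovey,
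and Trick~\cite{BTT} asked how hard it is for a chair to use such powers to
elect a favorite. Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR07} asked the
same about defeating a disliked candidate. These papers and their successors
(e.g.,~\cite{FHHR}) produced twenty-two standard control types. Much of the
literature since then fills in, one election system at a time, a \emph{score
card} that records which types are easy and which are hard
(see the survey~\cite{FR}).

Are the entries of a score card independent? This matters to someone analyzing
a system, who need not prove an entry that follows from the others. It also
matters to someone designing a system, who would like to know whether a wanted
combination of easy and hard entries is ruled out from the start.

Some dependence is known. Hemaspaandra, Hemaspaandra, and Menton~\cite{HHM}
discovered that a few of the destructive partition types are, for every system,
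the very same set of yes-instances. Carleton et al.~\cite{sep} proved that no
other standard types always coincide, and determined the containments among
them. As they remark, types that differ as sets may still be connected in other
ways. Indeed, separating two sets says nothing about whether an algorithm for
one gives an algorithm for the other. And set comparison makes sense only for
types with the same input format. So the following question was left
undetermined.
\begin{quote}
Which score cards can an election system with a polynomial-time winner problem
have?
\end{quote}

We answer it completely, for the unique-winner model and for the
nonunique-winner model (Theorem~\ref{t:main}). The answer is a list of laws,
given in Table~\ref{tab:laws}. Most are known or immediate. Two are not. In the
unique-winner model, an algorithm for destructive control by partition of
candidates with ties \emph{promoted} always yields one for the version with
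ties \emph{eliminated}, although the two problems differ as sets. In the
nonunique-winner model there is a law with two premises: algorithms for one
destructive type and one constructive type together yield an algorithm for a
third type, while neither does alone (unless $\p=\np$).

Most of the paper shows that the list is complete. We build twenty-three small
election systems, each hard for one type and easy for every type outside a
prescribed set, and we combine them. To combine them we let the candidates'
names select the system to be run. This device is due to Hemaspaandra,
Hemaspaandra, and Rothe~\cite{HHR09}, who used it to obtain a system resistant
to all the types then standard. They also proved that, unless $\p=\np$, their
hybrid can turn easy candidate-control problems into hard ones. We must keep
the easy entries easy. So we send elections with mismatched names to a rule
with no winners, and we isolate the one extra question that this creates
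(Lemma~\ref{l:hybrid}). Writing an instance of a hard problem into the
election itself is also an established technique; see, e.g.,~\cite{HHM}.

The closest earlier work is that of~\cite{HHM,sep} just described. Later work
compares the search versions of coinciding types~\cite{search} and gives
axiomatic conditions under which types differ as sets~\cite{axiom}. In another
direction, \cite{FHH} studies what a combined attack inherits from its
components.

Section~\ref{s:defs} gives the definitions and states the main theorem.
Section~\ref{s:results} proves the laws and then builds the systems that show
them complete. Section~\ref{s:concl} concludes. Appendix~\ref{a:defer} contains
the verifications deferred from Section~\ref{ss:destructive}.

\section{Elections, Control, and Score Cards: Definitions and Discussion}
\label{s:defs}

\subsection{Elections}

We use the model of~\cite{HHM,sep}. An \emph{election} $(C,V)$ consists of a
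finite set $C$ of candidates, named by strings, and a finite multiset $V$ of
linear orders over~$C$, given as a list. An \emph{election system} maps each
election to a possibly empty subset of~$C$, the \emph{winners}. For
$S\subseteq C$, we write $(S,V)$ for the election in which the votes are
restricted to~$S$. When $V$ is clear we just speak of the winners of~$S$.

There are two winner models. In the \emph{unique-winner model} (UW), we call a
candidate \emph{victorious} if it is the only winner. In the
\emph{nonunique-winner model} (NUW), we call it victorious if it is a winner.

\subsection{Types of Constructive and Destructive Control}

Every instance has a \emph{focus candidate} $d\in C$. A type consists of a goal
and a kind of action. The constructive goal (CC) is that $d$ be victorious in
the final election. The destructive goal (DC) is that $d$ not be. Below, $k$ is
a nonnegative integer, and the parts of a partition may be empty.

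\subsubsection*{Control by Adding or Deleting}
\begin{description}
\item[Given:] An election $(C,V)$ and $d\in C$. As appropriate, also a limit
$k$, and a pool of further candidates (ranked by all votes) or of further votes.
\item[Question:] Can the chair achieve the goal by adding at most $k$ pool
candidates (AC), adding any number of them (UAC), deleting at most $k$
candidates other than $d$ (DC), adding at most $k$ pool votes (AV), or deleting
at most $k$ votes (DV)?
\end{description}

\subsubsection*{Control by Partition}
The \emph{survivors} of a first-round election depend on a tie rule. Under ties
promote (TP), all winners survive. Under ties eliminate (TE), a winner survives
only if it is the only winner.
\begin{description}
\item[Given:] An election $(C,V)$ and $d\in C$.
\item[Question:] Can the chair achieve the goal in a final round, held with all
of~$V$, of the following form?
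\begin{itemize}
\item PC: Partition $C$ into $C_1,C_2$. The survivors of $(C_1,V)$ meet all
of~$C_2$.
\item RPC: Partition $C$ into $C_1,C_2$. The survivors of $(C_1,V)$ meet those
of $(C_2,V)$.
\item PV: Partition $V$ into $V_1,V_2$. The survivors of $(C,V_1)$ meet those
of $(C,V_2)$.
\end{itemize}
\end{description}
This gives $2\cdot(5+3\cdot2)=22$ types in each winner model. We name the goal
first, as in \ty{CC-DC} or \ty{DC-PC-TE}. An action that achieves the goal is
\emph{successful}.

\subsection{Vulnerability, Resistance, and Score Cards}

A system is \emph{susceptible} to a type if, on some instance, the goal fails
in $(C,V)$ but some action is successful. A susceptible system is
\emph{vulnerable} if its control problem is in~$\p$, and \emph{resistant} if
that problem is $\np$-hard.

\begin{definition}
Fix a winner model. The \emph{score card} of a system is the set of types whose
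control problems for that system are not in~$\p$. A set $R$ of types is
\emph{admissible} if it obeys the laws of Table~\ref{tab:laws} for that model.
\end{definition}

\begin{table}[tp]
\centering\small
\begin{tabular}{||l|l|l||}
\hline\hline
Model & Law & Statement \\ \hline\hline
Both & (B1) & CC-UAC $\Rightarrow$ CC-AC, \quad DC-UAC $\Rightarrow$ DC-AC \\
     & (B2) & DC-PC-TE $\Leftrightarrow$ DC-RPC-TE \\ \hline
UW   & (U1) & DC-PC-TE $\Rightarrow$ DC-UAC and DC-DC \\
     & (U2) & DC-PC-TE $\Rightarrow$ DC-PC-TP \\ \hline
NUW  & (N1) & DC-PC-TP $\Leftrightarrow$ DC-RPC-TP \\
     & (N2) & DC-PC-TP $\Rightarrow$ DC-UAC and DC-DC \\
     & (N3) & DC-PC-TE $\Rightarrow$ DC-PC-TP or (CC-UAC and CC-PC-TE and CC-PC-TP) \\
\hline\hline
\end{tabular}
\caption{The laws. Each type name $T$ abbreviates ``$T\in R$.'' (B2) and (N1)
are from~\cite{HHM}. (B1), (U1), and (N2) are immediate. (U2) and (N3) are new.}
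\label{tab:laws}
\end{table}

\begin{theorem}\label{t:main}
Fix either winner model.
\begin{enumerate}
\item The score card of every election system is admissible.
\item For every admissible set $R$ there is an election system, with winners
computable in polynomial time, that is susceptible to all twenty-two types,
whose control problem is $\np$-complete for each type in~$R$, and whose control
problem is in $\p$ for each other type.
\end{enumerate}
\end{theorem}

\subsection{Discussion of Two Objections}

One may object that the systems we build are artificial. They are, and they are
not meant for use. Their job is to show that the laws, which hold for natural
and artificial systems alike, cannot be extended.

One may also object that our systems read candidates' names and sometimes elect
nobody. The standard model permits both. Theorem~\ref{t:main} thus shows that
any further law must rely on some additional assumption about the system. We do
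not determine the score cards that remain possible under such assumptions.

\section{The Laws and Their Completeness}\label{s:results}

\subsection{The Laws Hold}

Fix a system and an instance $(C,V,d)$. Call a set $S$ with
$d\in S\subseteq C$ \emph{bad} if $d$ is not the only winner of~$S$, and
\emph{losing} if $d$ is not a winner of~$S$.

\begin{proposition}[\cite{HHM}]\label{p:hhm}
In both models, the yes-instances of \ty{DC-PC-TE} and of \ty{DC-RPC-TE} are
exactly the instances with a bad set. In NUW, the yes-instances of
\ty{DC-PC-TP} and of \ty{DC-RPC-TP} are exactly the instances with a losing set.
\end{proposition}

\begin{proof}
Taking $C_1$ to be a bad set (under TE) or a losing set (under TP) eliminates
$d$. If there is no such set, then $d$ reaches every final round and is
victorious there.
\end{proof}

The difficulty behind (U2) is that, under TP, a tie in the first round does not
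harm~$d$. So we want to make a bad set appear as the \emph{final} round. That
may be impossible for $C$ itself, but it becomes possible after removing at
most one candidate. Let
\[
\mathcal{D}=\{C\}\cup\{C-\{x\}\mid x\in C-\{d\}\}.
\]

\begin{lemma}\label{l:expose}
If there is a bad set, then some $D\in\mathcal D$ has a partition whose final
round in the PC format is, under both tie rules, a bad set.
\end{lemma}

\begin{proof}
If $C$ is bad, take $D=C$ and $C_1=\emptyset$. So assume that $C$ is not bad.

For $D\in\mathcal D$ and $d\in S\subseteq D$, let $S^D=\{d\}\cup(D-S)$. Suppose
$S$ is bad and $S^D$ is not. Then $d$ is the only winner of $S^D$. So the
partition $C_1=S^D$, $C_2=S-\{d\}$ has final round~$S$, and we are done.

Otherwise, $S^D$ is bad whenever $S\subseteq D$ is bad. Let $S$ be a maximal
bad set and pick $x\in C-S$. Then $T=S^{C-\{x\}}$ is bad, and hence so is
$T^C=S\cup\{x\}$. This contradicts maximality.
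\end{proof}

\begin{theorem}\label{t:laws}
The score card of every election system is admissible.
\end{theorem}

\begin{proof}
For (B1), set the limit to the size of the pool. (B2) and (N1) follow from
Proposition~\ref{p:hhm}. For (U1) and (N2), a bad set (in UW) or a losing set
(in NUW) exists exactly if the destructive goal can be achieved by adding
members of $C-\{d\}$ to~$\{d\}$. It also exists exactly if that goal can be
achieved by deleting at most $\|C\|-1$ candidates from~$C$.

For (U2), we claim that in UW
\[
(C,V,d)\in\ty{DC-PC-TE}\iff (D,V,d)\in\ty{DC-PC-TP}\ \text{ for some }D\in\mathcal D .
\]
The forward direction is Lemma~\ref{l:expose}. Conversely, if there is no bad
set, then $d$ is the only winner of every final round. So an algorithm for
\ty{DC-PC-TP} gives one for \ty{DC-PC-TE}.

For (N3), work in NUW. Suppose that \ty{DC-PC-TP} is in~$\p$, and that so is
some $T$ among \ty{CC-UAC}, \ty{CC-PC-TE}, and \ty{CC-PC-TP}. We show how to
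decide whether there is a bad set. First test for a losing set, and accept if
there is one. If there is none, a set containing $d$ is bad exactly if some
$q\neq d$ is among its winners.

If $T=\ty{CC-UAC}$, ask for each $q\neq d$ whether $q$ can be made a winner by
adding candidates from $C-\{d,q\}$ to $\{d,q\}$. Otherwise, ask whether
$(D,V,q)\in T$ for some $D\in\mathcal D$ and $q\in D-\{d\}$. If there is a bad
set, then Lemma~\ref{l:expose} gives such a pair. If there is none, then $d$ is
the only winner of every final round, so there is no such pair.
\end{proof}

\subsection{Gadgets and Their Hybrid}

We turn to part~2 of Theorem~\ref{t:main}. Throughout, $\varphi$ is a Boolean
formula with $n\ge4$ variables. Satisfiability of such formulas is
$\np$-complete.

A \emph{gadget} $g$ has a fixed set of at most four \emph{special} roles. For
each $\varphi$, the \emph{family} $F=F(g,\varphi)$ has one special candidate
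for each such role and one \emph{literal} candidate for each of the $2n$
literals. A candidate's name is the triple $(g,\varphi,\text{role})$, so
distinct families are disjoint. The gadget specifies the winners of every
election $(S,V)$ with $S\subseteq F$. \emph{Literal candidates never win.}

Each gadget counts certain \emph{items}. We write $j$ for the number of items.
An election is \emph{satisfying}, written $\Sat$, if $j=n$ and its items are
the $n$ literals made true by some satisfying assignment of~$\varphi$. There
are two kinds of gadgets.
\begin{itemize}
\item In a \emph{candidate gadget}, the items are the literal candidates
in~$S$. The winners depend only on the set $X$ of special candidates in~$S$, on
how $j$ compares with~$n$ and with~$0$, and on $\Sat$.
\item In a \emph{voter gadget}, only elections with $S=F$ have items. These are
the votes, each standing for its highest-ranked literal. The winners of $(F,V)$
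depend only on $j$, $n$, and $\Sat$. The winners of a set of special candidates
depend only on that set. All other sets have no winners.
\end{itemize}

To ensure susceptibility we add two \emph{auxiliary} families, each with two
candidates $p$ and~$z$. In the first, $p$ wins $\{p\}$, and $p$ wins $\{p,z\}$
exactly if the number of votes is odd. In the second, $p$ wins $\{p,z\}$. These
families have no other winners.

\begin{definition}
Let $G$ be a set of gadgets. The system $\E_G$ acts on $(S,V)$ as follows. If
$S$ lies within one auxiliary family, or within one family of a gadget in~$G$,
it applies that family's rule. Otherwise there are no winners.
\end{definition}

The winners of $\E_G$ are computable in polynomial time, so all its control
problems are in~$\np$.

\begin{lemma}\label{l:susc}
In both models, $\E_G$ is susceptible to all twenty-two types.
\end{lemma}

\begin{proof}
Take the first auxiliary family with two votes, so that $p$ loses $\{p,z\}$.
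Then $p$ is made victorious by deleting~$z$, by adding or deleting a vote, by
separating $p$ from~$z$, or by separating the two votes. Adding $z$ to $\{p\}$
defeats~$p$. With one vote, adding or deleting a vote defeats~$p$.

In the second family, adding $z$ to $\{p\}$ elects~$p$. Starting from
$\{p,z\}$, candidate $p$ is defeated by deleting~$z$, by taking $C_1=\{p\}$, or
by any partition of voters.
\end{proof}

An instance is \emph{pure} if all its candidates, including those in a pool,
lie in one family. Impure instances of constructive partition of candidates
lead to one new question. Call a set $S\ni d$ \emph{good} for PC if $d$ is
victorious in~$S$. Call it good for RPC if $d$ is victorious in the election
among the survivors of~$S$. The \emph{subset question} for one of these four
types asks, given a pure $(C,V,d)$, whether some proper subset of $C$ is good.

\begin{definition}
A gadget is \emph{easy} for a type $T$ if the pure instances of $T$ in its
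families are decidable in polynomial time and, when $T$ is constructive
partition of candidates, so is the subset question. It is \emph{hard} for $T$
if satisfiability many-one reduces in polynomial time to those pure instances.
\end{definition}

\begin{lemma}\label{l:hybrid}
If some gadget in $G$ is hard for~$T$, then the $T$ problem for $\E_G$ is
$\np$-complete. If every gadget in $G$ is easy for~$T$, then it is in~$\p$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, we may assume that $d$ lies in a
family $F$ used by $\E_G$, since otherwise $d$ never wins. Pure instances and
subset questions are easy by assumption, and trivially so for the auxiliary
families. Call the candidates outside $F$ \emph{foreign}.

Suppose only the pool has foreign candidates. For a constructive goal, discard
them. For a destructive goal, adding one succeeds, unless the limit is~$0$, in
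which case we again discard them.

Now suppose $C$ has a foreign candidate. Then $C$ has no winners, whatever the
votes. So every destructive instance is a yes-instance: add or delete nothing,
take $C_1=C$, or take any partition of voters. Constructive control by adding
candidates, and all constructive voter control, is impossible. In \ty{CC-DC},
all foreign candidates must be deleted, which leaves a pure instance with a
smaller limit.

Constructive partition of candidates remains. The final round must lie
within~$F$. Let $S$ be $C_2$ in the PC format, and the part containing $d$ in
the RPC format. Success requires $S\subseteq F$. So the other part, $C-S$,
contains all foreign candidates. Any survivor of $C-S$ would be foreign, so
success also requires that there be none. Hence the action succeeds exactly if
$S\subseteq C\cap F$ is good and $C-S$ has no survivors. If $S\neq C\cap F$,
the last condition is automatic. So we test $S=C\cap F$ directly, and we ask
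the subset question about $C\cap F$.
\end{proof}

We next give one algorithm that proves nearly all our easiness claims. The
\emph{shape} of an action records what it does with each special candidate, and
how many literal candidates or votes it adds, deletes, or puts in each part.
There are polynomially many shapes. We regard the choice of $S$ in a subset
question as a deletion action.

Several cases are trivial. If the focus candidate is a literal, it never wins.
A candidate gadget ignores the votes, so it is easy for all voter control, and
a voter gadget ignores them too unless $C=F$. For a voter gadget with fixed
votes, the result of a candidate action depends only on its shape, so the
gadget is easy for all candidate control. \emph{From now on we therefore
consider only a special focus candidate, only candidate control for candidate
gadgets, and only voter control with $C=F$ for voter gadgets.}

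An action then splits the items at its disposal into two groups: added and not
added, deleted and kept, or first part and second part. It is \emph{thin} if
one of the groups has at most one item. The \emph{shadow} of a gadget is the
rule obtained by treating every election as not satisfying. An action is
\emph{robust} if it is successful under both the gadget and its shadow.

\begin{lemma}\label{l:search}
Suppose that every pure yes-instance of $T$ (and of its subset question, if it
has one) has a successful action that is thin or robust. Then the gadget is
easy for~$T$.
\end{lemma}

\begin{proof}
There are polynomially many thin actions, and we try them all.

For each shape of a nonthin action, we also try one action of that shape in
which no election is satisfying. To find it, note that literals never survive a
first round. So the only collections of items that occur in an election are the
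collection present after adding or deleting, or the two parts of a partition.
It suffices to put two items on the same variable into each such collection
that has size~$n$.

If there is a collection of size~$n$, then the instance has more than $n$ items,
because both groups have at least two. So two items share a variable. We can
place both in the collection, because the relevant group has room for two. If
both parts of a partition have size~$n$, then the other $2n-2>n$ items supply a
second pair.

The chosen action has the same result under the gadget as under the shadow, and
under the shadow the result depends only on the shape. So if a robust action of
this shape exists, the chosen action is successful. We accept exactly if some
action we tried is successful.
\end{proof}

Two observations will be used repeatedly. If $d$ does not win the election
$\{d\}$, then $C_1=\{d\}$ is a thin successful action for all four destructive
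partitions of candidates. If $d$ does win $\{d\}$, then $\{d\}$ is good, which
settles the subset question.

\subsection{Adding and Deleting}

For each of the five actions, define a condition~$Q$ as follows.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\ty{AC}: & a\notin X \ \text{ or }\ j>n \ \text{ or }\ \Sat & \ty{AV}: & j>n \ \text{ or }\ \Sat\\
\ty{UAC}: & a\notin X \ \text{ or }\ \Sat & \ty{DV}: & j<n \ \text{ or }\ \Sat\\
\ty{DC}: & j<n \ \text{ or }\ \Sat
\end{array}
\]
The left column gives candidate gadgets with special candidates $p$ and~$a$.
The right column gives voter gadgets with special candidate~$p$, in which only
the set $F$ can have a winner. In all of them only $p$ can win, so the two
winner models agree. In the gadget for the constructive type, $p$ (if present)
wins exactly when $Q$ holds. In the gadget for the destructive type, it wins
exactly when $Q$ fails. This defines a gadget $g_T$ for each of ten types~$T$.

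\begin{lemma}\label{l:adddel}
In both models, $g_T$ is hard for~$T$. It is easy for every other type, except
that the two UAC gadgets need not be easy for AC with the same goal.
\end{lemma}

\begin{proof}
We need consider only the focus candidate~$p$. For it, the goal of $T$ is to
make $Q$ true.

\emph{Hardness.} For AC and UAC, let $C=\{p,a\}$ and let the pool be the
literals. For DC, let $C=F$. For AV, start with no votes and a pool of one vote
per literal. For DV, start with one vote per literal. Where there is a limit,
let it be~$n$. In each case, $Q$ can be made true only through $\Sat$, and it
can be exactly if $\varphi$ is satisfiable.

\emph{Adding and deleting, with the opposite goal.} If $Q$ fails under the
gadget, it fails under the shadow. So every successful action is robust.

\emph{Adding and deleting, with the same goal.} A successful action that is
neither thin nor robust produces a satisfying election, moves at least two
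items, and leaves at least two of the available items unmoved. We replace it by
a thin one.
\begin{itemize}
\item For the AC gadget under UAC, add the whole pool. Then $j>n$.
\item For the AC and AV gadgets under deletion, do nothing. Initially $j>n$.
\item For the UAC gadget under deletion, delete only $a$ (if it is present).
\item For the DC and DV gadgets under addition, do nothing. Initially $j<n$.
\end{itemize}

\emph{Partition of voters.} In the voter gadgets, the final round is a subset
of $\{p\}$ and has no winners. So all actions have the same result.

\emph{Partition of candidates.} In the constructive candidate gadgets, $p$ wins
$\{p\}$. So $C_2=\{p\}$ is a thin successful action for the constructive types,
and the subset question is settled. If a destructive partition succeeds, then
$p$ loses some set $S\ni p$. It also loses $S$ under the shadow, so $C_1=S$ is
robust.

In the destructive candidate gadgets, $p$ loses $\{p\}$, which settles the
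destructive types. Whenever $p$ wins a set under the gadget, it wins that set
under the shadow, and sets without $p$ have no winners. So every successful
constructive action, and every good set, is robust.
\end{proof}

\subsection{Constructive Partition of Candidates, and Partition of Voters}

The next eight gadgets share one feature. In each there is a single place at
which satisfiability matters: the sets with $X=\{r,s\}$ in a candidate gadget,
and the set $F$ in a voter gadget. At that place the winner set is
\[
A \ \text{ if } \Sat \text{ or } j\in\{n-1,n+1\},\qquad\qquad
B \ \text{ if } j=n \text{ and not } \Sat .
\]
The sizes $n\pm1$ give a chair who adds or deletes a free route to~$A$. In the
hard partition instances, the other part will force the size to be exactly~$n$.

\begin{lemma}\label{l:cushion}
In both models, such a gadget is easy for all types that add or delete, and its
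subset questions are decidable in polynomial time.
\end{lemma}

\begin{proof}
A successful action that is not robust produces a satisfying election with
winner set~$A$. If it moves no item, it is thin. Otherwise, moving one item
fewer gives $j=n\pm1$, and so gives $A$ under both the gadget and the shadow.
Likewise, a good set that is not robust is satisfying and has winner set~$A$,
and removing one literal from it gives a robust good set.
\end{proof}

The four candidate gadgets have special candidates $p,r,s$ and are given in
Table~\ref{tab:cand}. In all four, $p$ wins when $X=\{p\}$ and $j=n$. Elections
not mentioned have no winners.

\begin{table}[tp]
\centering\small
\begin{tabular}{||l|c|c|l||}
\hline\hline
$T$ & $A$ & $B$ & Elections with $j=0$ \\ \hline\hline
CC-PC-TE  & $\{r,s\}$   & $\{r\}$     & no winners \\ \hline
CC-PC-TP  & $\emptyset$ & $\{r,s\}$   & no winners \\ \hline
CC-RPC-TE & $\{r\}$     & $\{r,s\}$   & $p$ alone wins if $p,r\in X$ \\ \hline
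CC-RPC-TP & $\{r,s\}$   & $\emptyset$ & $p$ alone wins if $p,r\in X$ \\
\hline\hline
\end{tabular}
\caption{The gadgets $g_T$ for constructive partition of candidates.}
\label{tab:cand}
\end{table}

\begin{lemma}\label{l:ccpart}
In both models, each gadget $g_T$ of Table~\ref{tab:cand} is hard for $T$ and
easy for every other type.
\end{lemma}

\begin{proof}
\emph{Hardness.} Take $C=F$ and focus~$p$.

In a PC gadget, $p$ wins only a final round with $X=\{p\}$ and $j=n$. So $C_1$
contains $r$, $s$, and $n$ literals. It does not contain~$p$, since it would
then have no winners. Success means that this $C_1$ has no survivors. By the
table, under the tie rule of~$T$ this happens exactly if $C_1$ is satisfying.

In an RPC gadget, $p$ wins exactly if both $p$ and $r$ survive. They cannot
survive from the same part. So one part has $X=\{r,s\}$, and the other has
$X=\{p\}$ and $j=n$. The former then has $n$ literals. By the table, under the
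tie rule of $T$ candidate $r$ survives it exactly if it is satisfying.

\emph{Easiness.} Nobody wins a one-candidate election, which settles the
destructive partitions. By Lemma~\ref{l:cushion}, only pure instances of the
constructive partitions remain.

Suppose the focus is $r$ or~$s$. An RPC final round has $j=0$, so the focus
cannot win it. A successful PC action has a final round with $X=\{r,s\}$ and
$j\in\{n-1,n,n+1\}$. There are two cases.
\begin{itemize}
\item The final round has winner set~$A$. Let $J\ge n-1$ be the number of
literals in~$C$. Let $C_2$ consist of $r$, $s$, and $n-1$ literals, or $n+1$
literals if $J=2n-1$. Then $C_1$ does not have $n$ literals, and its only
possible special candidate is~$p$. So it has no winners, and the action is
robust.
\item The final round has $j=n$ and is not satisfying. The action is robust
unless $C_1$ has $X=\{r,s\}$. In that case, move $r$ and $s$ to~$C_2$. The
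final round is unchanged, $C_1$ has no special candidates, and the new action
is robust.
\end{itemize}

Suppose the focus is $p$ and the gadget is a PC gadget. No RPC final round has
a winner. Consider PC under the other tie rule. A successful action is robust
unless $C_1$ is satisfying and has $X=\{r,s\}$. If $T=\ty{CC-PC-TE}$, such a
$C_1$ promotes $r$ under TP, so the action is not successful. If
$T=\ty{CC-PC-TP}$, such a $C_1$ has no survivors under TE, in the gadget and in
the shadow alike. So the action is robust after all.

Finally, suppose the focus is $p$ and the gadget is an RPC gadget. If
$r\notin C$, the gadget and its shadow agree. If $r\in C$, then taking $C_2$ to
be all special candidates of $C$ is a thin successful PC action. Consider RPC
under the other tie rule. Whether $p$ wins depends only on whether $p$ and $r$
survive. For $T=\ty{CC-RPC-TE}$, both $A$ and $B$ promote $r$ under TP. For
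$T=\ty{CC-RPC-TP}$, neither lets $r$ survive under TE. So every successful
action is robust.
\end{proof}

The four voter gadgets have special candidates $p,r,s,w$ and are given in
Table~\ref{tab:voter}. In them, $p$ is the only possible winner of a final
round.

\begin{table}[tp]
\centering\small
\begin{tabular}{||l|c|c|c|c|l||}
\hline\hline
 & \multicolumn{4}{c|}{Winners of $(F,V)$} & $p$ wins a set $S$ of special \\
$T$ & $A$ & $B$ & $j=2n$ & other $j$ & candidates exactly if \\ \hline\hline
CC-PV-TE & $\{r\}$   & $\{r,s\}$   & $\{p\}$   & $\emptyset$ & $p,r\in S$ \\ \hline
CC-PV-TP & $\{r,s\}$ & $\emptyset$ & $\{p\}$   & $\emptyset$ & $p,r\in S$ \\ \hline
DC-PV-TE & $\{p,s\}$ & $\{p\}$     & $\{p,s\}$ & $\{p\}$     & $p\in S$ \\ \hline
DC-PV-TP & $\{p,r\}$ & $\{p,s\}$   & $\{p,w\}$ & $\{p,s\}$   & $p\in S$ and $\{r,w\}\not\subseteq S$ \\
\hline\hline
\end{tabular}
\caption{The gadgets $g_T$ for partition of voters.}
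\label{tab:voter}
\end{table}

\begin{lemma}\label{l:pv}
In both models, each gadget $g_T$ of Table~\ref{tab:voter} is hard for $T$ and
easy for every other type.
\end{lemma}

\begin{proof}
\emph{Hardness.} Take focus $p$ and $3n$ votes, with at least one vote for each
literal. We check that success means that one part has $2n$ votes and the other
is satisfying.

In the first two rows, both $p$ and $r$ must survive. So one part has $2n$
votes, and $r$ survives the other part exactly if that part is satisfying. In
the third row, both parts must be ties. So both sizes lie in
$\{n-1,n,n+1,2n\}$. Since $n\ge4$, the sizes are $n$ and $2n$, and the smaller
part is a tie exactly if it is satisfying. In the fourth row, both $r$ and $w$
must be promoted. This again forces the sizes $n$ and $2n$, with the smaller
part satisfying.

\emph{Easiness.} By Lemma~\ref{l:cushion}, only the other three PV types with
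focus $p$ remain.

Under the other tie rule, whether $p$ wins is the same under the gadget and its
shadow. In the first row, $A$ and $B$ both promote~$r$. In the second, neither
lets $r$ survive. In the third, $p$ always wins. In the fourth, every part is a
tie, so nobody survives.

Under the tie rule of~$T$, changing a part's winner set from $A$ to $B$ never
turns failure of $T$'s goal into success. So every successful action for the
opposite goal is robust.
\end{proof}

\subsection{Destructive Partition of Candidates}\label{ss:destructive}

Here the two winner models differ. We use five more candidate gadgets. In each
description, a candidate can of course win only if it is present, and there are
no winners other than those stated.
\begin{description}
\item[$g_1$] (special candidates $p,s$). Candidate $p$ always wins. Candidate
$s$ wins if $p\notin X$ or $\Sat$.
\item[$g_2$] (special candidates $p,s$). If $X=\{p,s\}$ and $j>0$, then nobody
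wins if $\Sat$, and both win otherwise. In all other cases $p$ wins.
\item[$g_3$] (special candidates $p,r,s,w$). Candidate $p$ always wins. If
$j=n$ and $X$ contains exactly one of $r$ and~$s$, then that one wins too. There
is one exception: if $X=\{p,s,w\}$ and $\Sat$, the winners are $p$ and~$w$.
\item[$g_4$] (special candidate $p$). Candidate $p$ wins unless $\Sat$.
\item[$g_5$] (special candidates $p,s$). Candidate $s$ always wins. Candidate
$p$ wins unless $s\in X$ and $\Sat$.
\end{description}

\begin{table}[tp]
\centering\small
\begin{tabular}{||l|c|l|p{7.6cm}||}
\hline\hline
Model & Gadget & Hard for & Easy for every type outside \\ \hline\hline
UW  & $g_1$ & DC-PC-TE  & DC-PC-TE, DC-RPC-TE, DC-PC-TP, DC-UAC, DC-AC, DC-DC \\ \hline
UW  & $g_2$ & DC-RPC-TP & DC-RPC-TP \\ \hline
UW  & $g_3$ & DC-PC-TP  & DC-PC-TP \\ \hline\hline
NUW & $g_1$ & DC-PC-TE  & DC-PC-TE, DC-RPC-TE, CC-UAC, CC-AC, CC-PC-TE, CC-PC-TP \\ \hline
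NUW & $g_4$ & DC-PC-TE  & the seven destructive candidate-control types \\ \hline
NUW & $g_5$ & DC-PC-TP  & DC-PC-TP, DC-RPC-TP, DC-UAC, DC-AC, DC-DC \\
\hline\hline
\end{tabular}
\caption{The gadgets for destructive partition of candidates.}
\label{tab:destr}
\end{table}

\begin{lemma}\label{l:destr}
The gadgets $g_1,\dots,g_5$ have the properties listed in
Table~\ref{tab:destr}.
\end{lemma}

The proof uses the same method as the last three proofs and is in
Appendix~\ref{a:defer}.

\subsection{Realizing Every Admissible Score Card}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part~1 is Theorem~\ref{t:laws}. For part~2, let $R$ be admissible. We choose a
set $G$ of gadgets.

For each $T\in R$ that is not a destructive partition of candidates, put $g_T$
in~$G$. By Lemmas~\ref{l:adddel}, \ref{l:ccpart}, and~\ref{l:pv} and by (B1),
this gadget is hard for $T$ and easy for all types outside~$R$.

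In UW, also put $g_1$, $g_2$, or $g_3$ in $G$ when $R$ contains \ty{DC-PC-TE},
\ty{DC-RPC-TP}, or \ty{DC-PC-TP}, respectively. By (B1), (B2), (U1), and (U2),
the types in the last column of Table~\ref{tab:destr} then lie in~$R$.

In NUW, put $g_5$ in $G$ if $\ty{DC-PC-TP}\in R$. If $\ty{DC-PC-TE}\in R$, put
in $g_4$ when $\ty{DC-PC-TP}\in R$, and put in $g_1$ otherwise. By (B1), (B2),
and (N1)--(N3), the types in the last column again lie in~$R$.

So every gadget in $G$ is easy for every type outside~$R$. Every type in $R$
has a hard gadget in~$G$, since \ty{DC-RPC-TE}, and in NUW \ty{DC-RPC-TP},
coincide with their PC versions. Lemmas~\ref{l:susc} and~\ref{l:hybrid} now
show that $\E_G$ is the required system.
\end{proof}

\begin{corollary}
If $\p\neq\np$, then the election systems with polynomial-time winner problems
have exactly $638{,}976$ distinct score cards in UW, and exactly $208{,}896$ in
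NUW.
\end{corollary}

\begin{proof}
We count admissible sets. In UW, fourteen types appear in no law, and the pair
\ty{CC-UAC}, \ty{CC-AC} has $3$ patterns. The other six types have
$3\cdot2\cdot2=12$ patterns without \ty{DC-PC-TE} and one with it. The total is
$2^{14}\cdot3\cdot13$.

In NUW, eleven types appear in no law. The four constructive types that appear
in a law have $12$ patterns, and \ty{DC-UAC}, \ty{DC-AC}, \ty{DC-DC} have~$6$.
With \ty{DC-PC-TP} in $R$ there are $12\cdot2=24$ possibilities. Without it
there are $6\cdot(12+1)=78$. The total is $2^{11}\cdot102$.
\end{proof}

\section{Conclusions}\label{s:concl}

Table~\ref{tab:laws} lists all the constraints on a score card, in each winner
model. In particular, the eight voter-control entries are independent of each
other and of all candidate-control entries. In the unique-winner model the
constructive and destructive halves of a card are independent too. In the
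nonunique-winner model they are linked, and (N3) is the only link.

Three questions remain open. Which \emph{pairs} of score cards, one for each
winner model, can a single system have? Which cards occur among systems that
ignore names, or that always elect someone? And can the disjunctive truth-table
reduction behind (U2) be replaced by a many-one reduction?

\appendix
\section{Deferred Proofs from Section~\ref{ss:destructive}}\label{a:defer}

We prove Lemma~\ref{l:destr}. All hard instances have $C=F$ and focus~$p$. For
easiness we use Lemma~\ref{l:search}. Recall that an RPC final round contains no
literals.

The subset questions are settled first. In $g_1$, $g_4$, and $g_5$, every
special candidate wins alone. In $g_2$ and $g_3$, which we use only in UW,
candidate $p$ wins alone. In $g_2$, no other candidate is ever a sole winner.
In $g_3$, a set that is good for another candidate does not contain~$p$, and on
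such sets the gadget and its shadow agree.

\subsection*{The Gadget $g_1$}

There is a bad set for $p$ exactly if $\varphi$ is satisfiable. So $g_1$ is
hard for \ty{DC-PC-TE} in both models, by Proposition~\ref{p:hhm}.

The gadget and its shadow agree unless the instance contains both $p$ and~$s$,
so assume that it does. In a partition, $p$ is eliminated only by a tie with
$s$ under TE, which eliminates $s$ too. Thus:
\begin{quote}
$(*)$ Every final round that contains $s$ contains $p$.
\end{quote}

\emph{UW.} Under the shadow, $p$ is the sole winner of every set containing it.
So every successful constructive action with focus $p$ is robust. Now let the
focus be~$s$. It is a sole winner exactly when $p$ is absent, under both the
gadget and the shadow. This settles constructive adding and deleting. By $(*)$,
constructive partitions never succeed. Finally, in \ty{DC-RPC-TP}, candidate
$p$ is the sole winner of every final round, so all actions have the same
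result.

\emph{NUW.} Every winner under the shadow is a winner under the gadget. So all
successful destructive additions and deletions are robust. In the destructive
TP partitions, $p$ cannot be defeated, and $C_1=\{p,s\}$ is a thin action that
defeats~$s$. In \ty{CC-DC}, focus $p$ always wins. For focus~$s$, a successful
action that deletes a literal can be replaced by deleting only~$p$. In
constructive RPC, $C_1=\{p\}$ is a thin successful action for~$p$, and by $(*)$
no action is successful for~$s$.

\subsection*{The Gadgets $g_2$ and $g_3$ in UW}

In both gadgets, satisfiability affects only elections that have no sole winner
either way. So for the types that add or delete, and for all TE partitions,
every successful action is robust. The four TP partition types remain.

\emph{The gadget $g_2$.} In the RPC format, $p$ is victorious exactly if it
survives. It fails to survive exactly if its part contains $s$ and is
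satisfying. So $g_2$ is hard for \ty{DC-RPC-TP}.

Candidate $s$ is never a sole winner, so let the focus be~$p$. For the
constructive types, $C_2=\{p\}$ is thin and successful. For \ty{DC-PC-TP},
suppose $C$ contains $s$ and a literal. Then $p$ is not the sole winner of~$C$,
so $C_1=\emptyset$ is thin and successful. Otherwise, the gadget and its shadow
agree.

\emph{The gadget $g_3$.} Under TP, candidate $p$ (if it is in $C$) reaches and
wins every final round. It is the sole winner unless that round has $n$ literals
and exactly one of $r$ and~$s$.

Consider \ty{DC-PC-TP} with $C=F$. Success requires that $C_2$, and hence also
$C_1$, have $n$ literals. If $C_1$ contains neither of $r$ and~$s$, both reach
the final round. If it contains both, neither does. If it contains exactly one,
then both reach the final round unless the exception applies to~$C_1$. If the
exception applies, then $r$ reaches the final round and $s$ does not. So success
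is possible exactly if $\varphi$ is satisfiable.

For easiness, first let the focus be~$p$. It is the sole winner of every RPC
final round. For \ty{CC-PC-TP}, taking $C_1$ to be the set of literals in $C$
is thin and successful. Now let the focus be another candidate. It does not win
alone, which settles the destructive types. For the constructive types, no
action succeeds if $p\in C$, and the gadget and its shadow agree if
$p\notin C$.

\subsection*{The Gadgets $g_4$ and $g_5$ in NUW}

In both gadgets, there is a losing set for $p$ exactly if $\varphi$ is
satisfiable. In $g_4$, the bad sets are exactly the losing sets.
Proposition~\ref{p:hhm} gives the two hardness claims.

Under the shadow of~$g_4$, candidate $p$ is the sole winner of every set
containing it. So every successful constructive action is robust.

In $g_5$, every winner under the gadget is a winner under the shadow. So all
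successful constructive additions and deletions are robust. In an election
without literals, every special candidate wins. So taking $C_1$ to be the set
of literals in $C$ is a thin successful action for constructive PC, and
$C_1=\{d\}$ is one for constructive RPC. For the destructive TE partitions, if
$p,s\in C$ then the tie in $C_1=\{p,s\}$ eliminates the focus candidate, and
this action is thin. Otherwise, the gadget and its shadow agree. This completes
the proof of Lemma~\ref{l:destr}.\qed

\end{document}
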